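# THE SURJECTIVITY OF THE TOPOLOGICAL ELLIPTIC GENUS, BY CONING OFF $\eta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bauer and Yamashita that the topological elliptic genus maps the SU-bordism ring onto the homotopy of connective topological Jacobi forms. After coning off $\eta$, the homotopy of the target is a polynomial ring on three generators and the genus has a section. Surjectivity then follows from $\eta^4=0$.

**Contents.** 1. Introduction. 2. Topological Jacobi forms and the elliptic genus. 3. The homotopy of $\mathrm{tjF}/\eta$. 4. The homotopy of $\mathrm{MSU}/\eta$. 5. The surjectivity of the topological elliptic genus. 6. The classical image and the connective lift.

## 1. Introduction

In [BM25], Bauer and Meier construct the spectrum TJF of stable topological Jacobi forms, together with an equivalence of TMF-modules
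$$\mathrm{TJF}\simeq \mathrm{TMF}\otimes P .$$
Here $P$ has one cell in each of the dimensions $0,4,6,8,\dots$. The connective version is $\mathrm{tjF}=\mathrm{tmf}\otimes P$. Lin and Yamashita [LY24] refine the two-variable elliptic genus to a map of spectra
$$\mathrm{Jac}\colon \mathrm{MSU}\to \mathrm{TJF}.$$

Bauer and Yamashita [BY26] proved the following two theorems, apart from the uniqueness clause.

**Theorem 1.1.** *The map* Jac *lifts to a map* $\mathrm{jac}\colon\mathrm{MSU}\to\mathrm{tjF}$, *uniquely up to homotopy.*

The second is their main result, and a simpler proof of it is the purpose of this note.

**Theorem 1.2.** *Any lift* $\mathrm{jac}$ *of* $\mathrm{Jac}$ *induces a surjection* $\mathrm{MSU}_*\to\pi_*\mathrm{tjF}$.

The theorem determines which Jacobi forms are elliptic genera.

**Corollary 1.3** ([BY26])**.** *The image of the classical elliptic genus on* $\mathrm{MSU}_*$ *is the subring of* $\mathbb Z[b_2,b_3,b_4,b_8]/(4b_8+b_4^2-b_2b_3^2)$ *generated by* $2b_2,\ b_3,\ b_4,\ b_2^2,\ b_2b_3,\ b_2b_4,\ b_8$.

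The proof in [BY26] compares the Adams–Novikov spectral sequences of MSU and tjF. It requires both $E_2$-terms as rings and the differentials in both, which it takes from the structure theory of SU-bordism and from the computations of [BM25]. We need none of these. Our argument works at all primes at once and has three steps.

1. A change of Weierstrass coordinates shows that $\pi_*(\mathrm{tjF}/\eta)$ is a polynomial ring on generators of degrees $2$, $6$ and $8$.
2. These generators are hit by $\mathbb{CP}^1$, $S^6$ and a combination of two hypersurfaces. This gives a section of $\pi_*(\mathrm{jac}/\eta)$ commuting with the $\eta$-Bockstein.
3. Any map with such a section, between spectra that are even modulo $\eta$, is surjective in homotopy.

Several ingredients come from earlier work. The $\eta$-exact couple of MSU and the ring $\pi_*(\mathrm{MSU}/\eta)$ are due to Conner–Floyd and Stong [CF66, Sto68]. Lemma 5.1 abstracts part of their analysis. Normalizing the marked point of a cubic is the method of [BM25]; see also [Tom26]. Realizing a finite flat cover by a finite complex goes back to Hopkins and Mahowald [Mat16]. The values of the genus in low degrees are classical [Höh91], and away from $2$ the surjectivity is in [Tot00]. Finally, [BY26, §7] already looks for a subobject, generated in low degrees, that maps isomorphically to the target. There it is a sub-spectral sequence, and here it is a chain complex.

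Section 2 collects the facts we quote about tmf, TJF and Jac. Sections 3–5 carry out the three steps and prove Theorem 1.2. Section 6, on which that proof does not depend, derives Corollary 1.3 and Theorem 1.1 by the same method. We do not treat the unstable genera or the SU-flops of [BY26].

## 2. Topological Jacobi forms and the elliptic genus

We write $M_{\mathbb Q}$ for $M\otimes\mathbb Q$.

### 2.1. Weierstrass curves

Let $A=\mathbb Z[a_1,a_2,a_3,a_4,a_6]$, with discriminant $\Delta\in A$, and let
$$B=A[x,y]/(y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6),$$
graded by $|a_i|=2i$, $|x|=4$, $|y|=6$. Let $G$ be the group scheme over $\mathbb Z$ of substitutions
$$x=x'+r,\qquad y=y'+sx'+t.$$
It acts on $A$ and $B$.

For a connective spectrum $X$ with only even cells, put $F(X)=A\otimes_{\mathrm{MU}_*}\mathrm{MU}_*X$, using the formal group law of the curve in the parameter $-x/y$. This is a free $A$-module on the cells of $X$ with a compatible $G$-action, and $F(X\otimes X')=F(X)\otimes_AF(X')$.

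**Fact 2.1** (Hopkins–Mahowald; [Mat16, Corollary 5.3])**.** *For such $X$, the Adams–Novikov spectral sequence of* $\mathrm{tmf}\otimes X$ *has the form*
$$H^*(G;F(X))\Longrightarrow\pi_*(\mathrm{tmf}\otimes X).$$

**Fact 2.2** ([BM25, Theorems 1.6 and 1.7])**.** *The spectrum* TJF *is the global sections of the spectral structure sheaf on the universal elliptic curve minus its origin, and* $\mathrm{TJF}\simeq\mathrm{TMF}\otimes P$ *as* TMF*-modules.*

Modules over TMF are equivalent to quasi-coherent sheaves on the spectral moduli stack of elliptic curves [MM15, Theorem 7.2]. Taking homotopy sheaves in Fact 2.2 therefore gives a $G$-equivariant, $A$-linear identification, compatible with the edge maps,
$$F(P)[\Delta^{-1}]=B[\Delta^{-1}].\tag{2.3}$$

Translate the point $(x,y)$ to the origin, and call the new Weierstrass coefficients $\bar a_i\in B$. Then $\bar a_1=a_1$, $\bar a_6=0$, and
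$$B=\mathbb Z[\bar a_1,\bar a_2,\bar a_3,\bar a_4,x,y].$$
The group $G$ acts by
$$\begin{gathered}\bar a_1\mapsto\bar a_1+2s,\qquad \bar a_2\mapsto\bar a_2-s\bar a_1-s^2,\qquad \bar a_3\mapsto\bar a_3,\qquad \bar a_4\mapsto\bar a_4-s\bar a_3,\\ x\mapsto x-r,\qquad y\mapsto y-s(x-r)-t.\end{gathered}\tag{2.4}$$
The elements
$$b_2=\bar a_1^2+4\bar a_2,\qquad b_3=\bar a_3,\qquad b_4=2\bar a_4+\bar a_1\bar a_3$$
are invariant. Over $\mathbb C$ they are $12\wp(u)$, $\wp'(u)$ and $\wp''(u)$, where $u$ is the position of the point on the curve.

Over $\mathbb Q$, a unique substitution brings a Weierstrass equation into short form. So every $A_{\mathbb Q}$-module with a compatible $G$-action is spanned by its invariants. Moreover
$$J:=B_{\mathbb Q}^G=\mathbb Q[b_2,b_3,b_4]$$
is free over $\pi_*\mathrm{tmf}_{\mathbb Q}=A_{\mathbb Q}^G$ on the elements $\wp^i$ and $\wp^i\wp'$, which have degrees $0,4,6,8,\dots$. By (2.3),
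$$\pi_*\mathrm{tjF}_{\mathbb Q}=F(P)_{\mathbb Q}^G\ \subset\ J[\Delta^{-1}]=\pi_*\mathrm{TJF}_{\mathbb Q}.$$

### 2.2. The elliptic genus

For Theorem 1.2 we only need to know Jac rationally.

**Fact 2.5** ([LY24]; see [Höh91, Tot00] for this form of the series)**.** *The map* $\varphi\colon(\mathrm{MSU}_*)_{\mathbb Q}\to J[\Delta^{-1}]$ *induced by* Jac *is the classical elliptic genus. That is, it is the ring homomorphism with characteristic series*
$$K(\xi)=\frac{\xi\,\sigma(u-\xi)}{\sigma(\xi)\,\sigma(u)}\,e^{\zeta(u)\xi},$$
*where $\sigma$ and $\zeta$ are the Weierstrass functions.*

The opposite convention for $u$ changes the sign of $b_3$, which affects nothing below.

We have $\zeta'=-\wp$, $\sigma(\xi)=\xi-g_2\xi^5/240+\cdots$ and $g_2=12\wp^2-2\wp''$. Taylor expansion thus gives
$$\log K(\xi)=-\frac{b_2}{24}\xi^2+\frac{b_3}{6}\xi^3+\Big(\frac{b_2^2}{2880}-\frac{b_4}{20}\Big)\xi^4+\cdots\ \in J[[\xi]].$$
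Let $s_n$ be the characteristic number given by the $n$-th power sum of the Chern roots. In degrees $4$, $6$ and $8$ respectively,
$$\varphi=-\frac{s_2}{24}b_2,\qquad \varphi=\frac{s_3}{6}b_3,\qquad \varphi\equiv-\frac{s_4}{20}b_4\pmod{\mathbb Q\,b_2^2}.\tag{2.6}$$
None of $s_2,s_3,s_4$ vanishes identically on $\mathrm{MSU}_*$, so the image of $\varphi$ is exactly $J$.

## 3. The homotopy of $\mathrm{tjF}/\eta$

For a spectrum $X$, put $X/\eta=X\otimes C\eta$ and $W_*(X)=\pi_*(X/\eta)$. There is a natural exact sequence
$$\pi_{n-1}X\xrightarrow{\ \eta\ }\pi_nX\xrightarrow{\ i\ }W_n(X)\xrightarrow{\ \beta\ }\pi_{n-2}X\xrightarrow{\ \eta\ }\pi_{n-1}X .\tag{3.1}$$
The Bockstein $\partial=i\beta$ makes $W_*(X)$ a chain complex. Let $\rho\in\pi_2C\eta\cong\mathbb Z$ be the generator with $\beta\rho=2$. Naturally in $X$,
$$W_*(X)_{\mathbb Q}=\pi_*X_{\mathbb Q}\oplus\pi_*X_{\mathbb Q}\cdot\rho,\qquad \partial(v+v'\rho)=2v'.\tag{3.2}$$

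**Lemma 3.3.** *If* Jac *lifts to* tjF, *then*
$$\pi_*\mathrm{tjF}_{\mathbb Q}=J.\tag{$*$}$$
*If $(*)$ holds, then $F(P)=B$ under (2.3).*

*Proof.* If a lift exists, then $\pi_*\mathrm{tjF}_{\mathbb Q}$ contains the image $J$ of $\varphi$. Both are free over $\pi_*\mathrm{tmf}_{\mathbb Q}$ on generators of degrees $0,4,6,8,\dots$. They therefore have the same finite dimension in each degree, and $(*)$ follows.

Given $(*)$, we have $F(P)_{\mathbb Q}=B_{\mathbb Q}$, since both are spanned by their invariants. No prime number divides $\Delta$, so every free $A$-module $M$ satisfies $M=M_{\mathbb Q}\cap M[\Delta^{-1}]$. Apply this to $F(P)$ and $B$, and use (2.3). ∎

Assuming $(*)$, we make $W_*(\mathrm{tjF})_{\mathbb Q}=J\oplus J\rho$ into a $J$-algebra by declaring $\rho^2=b_2$.

**Proposition 3.4.** *Assume $(*)$. Then $W_*(\mathrm{tjF})$ is torsion-free, and it is the polynomial subring*
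$$R=\mathbb Z[\rho,b_3,\alpha],\qquad \alpha=\tfrac12(b_4-\rho b_3),$$
*of $J[\rho]/(\rho^2-b_2)$. In particular it is concentrated in even degrees, and*
$$\partial\rho=2,\qquad\partial b_3=0,\qquad\partial\alpha=-b_3 .$$

*Proof.* A substitution changes the parameter $z=-x/y$ to $z\pm sz^2+\cdots$, and this quadratic coefficient detects $\eta$. Hence $F(C\eta)$ has a basis $1,\lambda$ with $\lambda\mapsto\lambda-s$. We orient the top cell so that $\beta\lambda=1$. The image of $\rho$ in $F(C\eta)$ is an invariant of degree $2$ with $\lambda$-coefficient $2$, so it is $\bar a_1+2\lambda$.

By (2.4), the polynomial $\lambda^2+\bar a_1\lambda-\bar a_2$ is invariant. By Lemma 3.3, we can therefore identify $G$-modules
$$F(P\otimes C\eta)=B\oplus B\lambda=B[\lambda]/(\lambda^2+\bar a_1\lambda-\bar a_2).$$
In this ring $(\bar a_1+2\lambda)^2=b_2$, so the multiplication agrees with the one declared above. Also $\alpha=\bar a_4-\lambda\bar a_3$. Using the relation to eliminate $\bar a_2$, we get
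$$F(P\otimes C\eta)=\mathbb Z[\bar a_1,\bar a_3,\bar a_4,x,\lambda,y]=\mathbb Z[\rho,b_3,\alpha]\otimes\mathbb Z[x,\lambda,y].$$

The first factor is invariant. Regard $(x,\lambda,y)$ as the parameters $(r,s,t)$ of a substitution. Then (2.4) and $\lambda\mapsto\lambda-s$ say that $G$ acts on the second factor by translation on itself. So that factor is the regular representation, whose cohomology is $\mathbb Z$ in degree $0$ and vanishes otherwise. The spectral sequence of Fact 2.1 is thus concentrated on the zero line, where it equals $R$. The formulas for $\partial$ follow from (3.2). ∎

## 4. The homotopy of $\mathrm{MSU}/\eta$

Write $W=W_*(\mathrm{MSU})$. This is the $c_1$-spherical bordism group of Conner and Floyd.

**Fact 4.1** ([CF66], [Sto68, Chapters VIII and X]; see [CLP19, §6], [CP23, §2])**.** *The forgetful map embeds $W$ in* $\mathrm{MU}_*$, $\mathrm{MSU}_*$*-linearly. Its image consists of the classes whose Chern numbers divisible by $c_1^2$ all vanish. It is closed under the product*
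$$a*b=ab+2\big([\mathbb{CP}^1]^2-[\mathbb{CP}^2]\big)\,\partial a\,\partial b .$$

In particular, $W$ is torsion-free and even, and $\rho=\pm[\mathbb{CP}^1]$. The product $*$ is $\mathrm{MSU}_*$-bilinear with unit $1$, and
$$\kappa:=\rho*\rho=9[\mathbb{CP}^1]^2-8[\mathbb{CP}^2]$$
lies in $W_4\otimes\mathbb Q=(\mathrm{MSU}_4)_{\mathbb Q}$. By (3.2), there is an isomorphism of rings
$$W_{\mathbb Q}=(\mathrm{MSU}_*)_{\mathbb Q}[\rho]/(\rho^2-\kappa).$$

Now fix a lift jac, so that $(*)$ holds by Lemma 3.3. Let $\Phi\colon W\to R$ be the chain map induced by $\mathrm{jac}/\eta$.

**Proposition 4.2.** *The map $\Phi$ is a surjective ring homomorphism.*

*Proof.* By naturality of (3.2), $\Phi$ is given rationally by
$$\Phi(v+v'\rho)=\varphi(v)+\varphi(v')\rho .$$
Since $s_2(\kappa)=-8\cdot3=-24$, (2.6) gives $\varphi(\kappa)=b_2$. So $\Phi$ is rationally a ring homomorphism, and hence integrally, because $R$ is torsion-free.

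We have $\Phi(\rho)=\rho$. The almost complex sphere $S^6$ has $c_1=c_2=0$ and $c_3=2$. Thus $s_3=6$ and $\Phi[S^6]=b_3$.

Next let $w=v+v'\rho\in W_8$. The class $v'\rho$ is decomposable in $(\mathrm{MU}_*)_{\mathbb Q}$, so $s_4(v)=s_4(w)$. By (2.6) and $b_4=2\alpha+\rho b_3$,
$$\Phi(w)+\frac{s_4(w)}{10}\,\alpha\ \in\ \mathbb Q[\rho,b_3].$$
Suppose that $s_4(w)=-10$. Then $\Phi(w)-\alpha$ lies in $R\cap\mathbb Q[\rho,b_3]=\mathbb Z[\rho,b_3]$, so $\alpha$ is in the image of $\Phi$.

To find such a $w$, take smooth hypersurfaces
$$N_1\subset\mathbb{CP}^1\times\mathbb{CP}^3\times\mathbb{CP}^1,\qquad N_2\subset\mathbb{CP}^2\times\mathbb{CP}^2\times\mathbb{CP}^1$$
of multidegrees $(2,4,1)$ and $(3,3,1)$. In both cases $c_1$ is pulled back from the last factor, so $[N_j]\in W_8$. The fourth power sums of the Chern roots of the ambient spaces vanish. Hence $s_4(N_j)=-D^5$, where $D$ is the divisor class of $N_j$:
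$$s_4(N_1)=-20\cdot2\cdot4^3=-2560,\qquad s_4(N_2)=-30\cdot3^2\cdot3^2=-2430.$$
These numbers have greatest common divisor $10$. ∎

## 5. The surjectivity of the topological elliptic genus

Call a spectrum $Y$ *even modulo $\eta$* if $W_*(Y)$ vanishes in odd degrees. By (3.1), multiplication by $\eta$ is then injective on each odd homotopy group of $Y$, and surjective onto each odd homotopy group.

**Lemma 5.1.** *Let $Y$ be even modulo $\eta$. Then $\eta^2$ annihilates the odd homotopy groups of $Y$, and the equation $\eta\,\theta(w)=\beta w$ defines a natural surjection*
$$\theta\colon\{w\in W_{2n}(Y):\partial w=0\}\longrightarrow\pi_{2n-3}Y$$
*with kernel $i(\pi_{2n}Y)$.*

*Proof.* If $i\beta w=0$, then $\beta w$ is $\eta$ times a class of odd degree, and that class is unique. This defines $\theta$, and $\ker\theta=\ker\beta=\operatorname{im} i$.

Let $y\in\pi_{2n-3}Y$, and write $y=\eta z$. Then $\eta\cdot\eta^2y=\eta^4z=0$, because the fourth stable stem vanishes. Since $\eta^2y$ has odd degree, it follows that $\eta^2y=0$. By (3.1), $\eta y=\beta w$ for some $w$. Then $\partial w=i(\eta y)=0$ and $\theta(w)=y$. ∎

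**Lemma 5.2.** *Let $f\colon X\to Y$ be a map of spectra that are even modulo $\eta$. If $W_*(f)$ has a section as a map of chain complexes, then $\pi_*f$ is surjective.*

*Proof.* The map $W_*(f)$ is surjective on cycles. By Lemma 5.1, $\pi_*f$ is surjective in odd degrees.

Let $y\in\pi_*Y$ have even degree. Then $\eta y$ is the image of an odd class of $X$, which we can write as $\eta x$. Now $y-f(x)$ is annihilated by $\eta$, so it equals $\beta w$ for some $w\in W_*(Y)$. Lift $w$ to $\tilde w\in W_*(X)$. Then $y=f(x+\beta\tilde w)$. ∎

*Proof of Theorem 1.2.* By Fact 4.1 and Proposition 3.4, both MSU and tjF are even modulo $\eta$. By Proposition 4.2, we can choose $w\in W_8$ with $\Phi(w)=\alpha$. Define a ring homomorphism
$$\psi\colon R=\mathbb Z[\rho,b_3,\alpha]\to W,\qquad \rho\mapsto\rho,\quad b_3\mapsto-\partial w,\quad \alpha\mapsto w .$$
Since $\Phi(-\partial w)=-\partial\alpha=b_3$, this is a section of $\Phi$.

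The map $\psi$ commutes with $\partial$ on the three generators. By (3.2), both $R$ and $(W,*)$ satisfy
$$\partial(ab)=\partial a\cdot b+a\cdot\partial b-\rho\cdot\partial a\cdot\partial b .$$
Hence $\psi$ commutes with $\partial$ on all of $R$, and Lemma 5.2 applies. ∎

## 6. The classical image and the connective lift

### 6.1. The image of the classical genus

Put
$$b_8=-\alpha(\alpha+\rho b_3)=\tfrac14(b_2b_3^2-b_4^2),\qquad S=\mathbb Z[b_2,b_3,b_8].$$
Then $R$ is free over $S$ on $1,\rho,\alpha,\rho\alpha$. The $S$-linear map $\partial$ sends these to $0,\,2,\,-b_3,\,b_4$, where $b_4=2\alpha+\rho b_3$. So the cycles are $S\oplus Sb_4$ and the boundaries are $(2,b_3)S\oplus Sb_4$. The homology is
$$H_*=H(R,\partial)=\mathbb F_2[b_2,b_8].\tag{6.1}$$

*Proof of Corollary 1.3.* Write $\pi_n=\pi_n\mathrm{tjF}$. By Theorem 1.2 and Lemma 5.1, the image in question is $i(\pi_*)=\ker\theta$. Lemma 5.1 also shows that $\eta$ annihilates $\ker i=\eta\,\pi_{2n-1}$. Therefore
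$$i(\pi_{2n})/\partial R\cong\pi_{2n}/\ker\eta\cong\pi_{2n+1},$$
and we obtain exact sequences
$$0\to\pi_{2n+1}\to H_{2n}\xrightarrow{\ \theta\ }\pi_{2n-3}\to0 .$$

By (6.1), $\dim H_{8k}=\dim H_{8k+4}$. If $\pi_{8k-3}=0$, then $\pi_{8k+1}\cong H_{8k}$, and counting dimensions gives $\pi_{8k+5}=0$. By induction from $\pi_{-3}=0$, the map $\theta$ is zero on $H_{8k}$ and injective on $H_{8k+4}$. So the image is the sum of $\mathbb Z[b_2^2,b_8]$ and the ideal $(2,b_3,b_4)$ of the ring of cycles. This is the stated subring. ∎

### 6.2. The connective lift

**Lemma 6.2.** *Let $Y$ be even modulo $\eta$, with $W_*(Y)$ torsion-free and $\pi_{4k+3}Y=0$ for all $k$. Then any map* $\mathrm{MSU}\to Y$ *that vanishes on rational homotopy is null.*

*Proof.* The spectrum MSU has only even cells. The successive obstructions to a nullhomotopy of the composite to $Y/\eta$ lie in the torsion-free groups $\operatorname{Hom}(H_n\mathrm{MSU},W_n(Y))$, and they vanish rationally. So that composite is null, and our map is $\eta$ times a map $g\colon\mathrm{MSU}\to\Sigma Y$.

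The obstructions to a nullhomotopy of $g$ occur in degrees $n\equiv2\pmod 4$. They are cycles in the middle of
$$H^{n-2}(\mathrm{MSU};\pi_{n-2}Y)\xrightarrow{\eta\,\mathrm{Sq}^2}H^{n}(\mathrm{MSU};\pi_{n-1}Y)\xrightarrow{\eta\,\mathrm{Sq}^2}H^{n+2}(\mathrm{MSU};\pi_{n}Y).$$
Multiplication by $\eta$ is onto $\pi_{n-1}Y$ and injective on it. So the homology in the middle is $\pi_{n-1}Y$ tensored with the $\mathrm{Sq}^2$-homology of $H^*(\mathrm{MSU};\mathbb F_2)$ in degree $n$.

Since $c_1=0$, the derivation $\mathrm{Sq}^2$ kills the Thom class and sends $c_{2j}\mapsto c_{2j+1}\mapsto0$. Its homology is $\mathbb F_2[c_2^2,c_4^2,\dots]$, which vanishes in degree $n$. Each obstruction can therefore be removed by changing the nullhomotopy on the $(n-2)$-cells only. Thus $g$ is null. ∎

The existence of a lift depends on the choice of equivalence in Fact 2.2, so we quote one more property of the Bauer–Meier equivalence. Like the construction of the lift in [BY26, §4], we use that it is compatible with Laurent expansion at the origin. Explicitly, the composite
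$$\mathrm{TMF}\otimes P\simeq\mathrm{TJF}\to\mathrm{TMF}\otimes\operatorname*{colim}_mD(\mathbb{CP}^0_{-m}),$$
which records the polar part and the constant term, is induced by a map of spectra $P\to\operatorname{colim}_m D(\mathbb{CP}^0_{-m})$.

*Proof of Theorem 1.1.* By this compatibility, the rational class of the $2k$-cell of $P$ is an elliptic function with expansion $cu^{-k}+O(u)$, where $c\in\mathbb Q$. For $k=0$ it is a constant. For $k\ge2$ it is a multiple of $\wp^{(k-2)}$ minus its constant term, which is a holomorphic modular form. So $\pi_*\mathrm{tjF}_{\mathbb Q}\subset J$, and the dimension count of Lemma 3.3 gives $(*)$. Proposition 3.4 now applies.

Since $\mathrm{TJF}=\mathrm{tjF}[\Delta^{-24}]$, we get $W_*(\mathrm{TJF}/\mathrm{tjF})=R[\Delta^{-1}]/R$, where
$$\Delta=-b_2^2b_8-8b_4^3-27b_3^4+9b_2b_3^2b_4 .$$
Modulo $\rho$ we have $\Delta\equiv-64\alpha^3-27b_3^4$. So no prime divides $\Delta$ in $R$, and $R[\Delta^{-1}]/R$ is torsion-free.

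On (6.1), $\Delta$ acts injectively, as $b_2^2b_8$. The homology of $R[\Delta^{-1}]/R$ is therefore $H_*[\Delta^{-1}]/H_*$. Like $H_*$, it is concentrated in degrees divisible by $4$. Since $\theta$ kills boundaries, Lemma 5.1 shows that $\pi_{4k+3}$ vanishes for both tjF and $\mathrm{TJF}/\mathrm{tjF}$. So Lemma 6.2 applies to both spectra.

The composite $\mathrm{MSU}\to\mathrm{TJF}\to\mathrm{TJF}/\mathrm{tjF}$ is rationally zero, because $\varphi$ takes values in $J$. Hence it is null, and a lift exists. Any two lifts agree on rational homotopy, so they are homotopic. ∎

## References

[BM25] T. Bauer and L. Meier, *Topological Jacobi forms*, arXiv:2508.08010.

[BY26] T. Bauer and M. Yamashita, *The $U(1)$-topological elliptic genus is surjective*, arXiv:2604.22949.

[CF66] P. E. Conner and E. E. Floyd, *Torsion in SU-bordism*, Mem. Amer. Math. Soc. 60 (1966).

[CLP19] G. Chernykh, I. Limonchenko and T. Panov, *SU-bordism: structure results and geometric representatives*, arXiv:1903.07178.

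[CP23] G. Chernykh and T. Panov, *SU-linear operations in complex cobordism and the $c_1$-spherical bordism theory*, arXiv:2106.11876.

[Höh91] G. Höhn, *Komplexe elliptische Geschlechter und $S^1$-äquivariante Kobordismustheorie*, Diplomarbeit (1991), arXiv:math/0405232.

[LY24] Y.-H. Lin and M. Yamashita, *Topological elliptic genera I: the mathematical foundation*, arXiv:2412.02298.

[Mat16] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016), arXiv:1305.6100.

[MM15] A. Mathew and L. Meier, *Affineness and chromatic homotopy theory*, J. Topol. 8 (2015).

[Sto68] R. E. Stong, *Notes on cobordism theory*, Princeton University Press, 1968.

[Tom26] A. Tominaga, *Computations of topological Jacobi forms*, arXiv:2602.01584.

[Tot00] B. Totaro, *Chern numbers for singular varieties and elliptic homology*, Ann. of Math. 151 (2000).
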